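\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{introprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\0}{\emptyset}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
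\newcommand{\sub}{\subseteq}

\title[Skolemizations of non-valuational structures]{On Skolemizations of weakly o-minimal non-valuational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We isolate two obstructions to definable Skolem functions in strictly weakly o-minimal non-valuational structures. We prove that every structure free of both has an elementary extension with a weakly o-minimal non-valuational expansion admitting definable choice. This applies to all non-valuational expansions of fields. We also determine which o-minimal traces have such an expansion, and show that in the non-valuational setting definable Skolem functions imply elimination of imaginaries.
\end{abstract}

\maketitle

\section{Introduction}

Definable choice is a basic tool in o-minimal expansions of groups, and it is easily lost when o-minimality is weakened. In this paper we ask when it can be recovered by adding structure.

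A densely ordered structure is \emph{weakly o-minimal} if its unary definable sets are finite unions of convex sets, and \emph{strictly} so if it is not o-minimal. By a \emph{non-valuational structure} we mean a weakly o-minimal expansion $\CM$ of an ordered group with no definable proper non-trivial convex subgroup. These were introduced by Macpherson--Marker--Steinhorn \cite{MMS}. Wencel \cite{Wenc1,Wenc2} showed that the definable cuts of $\CM$ form an o-minimal structure $\overline\CM$, the \emph{completion} of $\CM$. The basic examples are the \emph{o-minimal traces}: the structures induced on $M_0$ by dense pairs $(\CN_0,\CM_0)$ of o-minimal expansions of groups.

Laskowski--Shaw \cite{LS} showed that expanding an o-minimal group by an irrational non-valuational cut destroys definable Skolem functions. Eleftheriou--Hasson--Keren \cite{EHK} proved that they are absent from every strictly weakly o-minimal structure elementarily equivalent to an ordered group reduct of an o-minimal trace. They also proved that, for such reducts, adding externally definable sets does not help, and conjectured that no strictly weakly o-minimal non-valuational structure has definable Skolem functions. Examples outside their class have since been found: the expansion $\mathbb Q^{\sqrt2}$ of $\la\mathbb Q,<,+\ra$ by the relation $y<\sqrt2x$, due to Bar-Yehuda--Hasson--Peterzil \cite{BHP}, and Johnson's field with a nowhere differentiable definable function \cite{Joh}. We consider all non-valuational structures, and allow arbitrary expansions.

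\begin{definition}
A \emph{Skolemization} of $\CM$ is a non-valuational expansion of an elementary extension of $\CM$ that has definable Skolem functions.
\end{definition}

Let $\CN$ be an o-minimal expansion of an ordered group. An interval is \emph{short} if it carries a definable real closed field with the given order, and \emph{long} otherwise. $\CN$ is \emph{linear} if it has no short intervals. A \emph{partial endomorphism} is a definable function $\lambda:(-c,c)\to N$, $0<c\le\infty$, which is additive wherever this makes sense. The germs at $0$ of the $\0$-definable ones form an ordered division ring $\Lambda(\CN)$.

\begin{definition}
A non-valuational structure $\CM$ is \emph{obstructed} if $\overline\CM$ is linear, or has a partial endomorphism with long domain sending some element of $M$ outside $M$.
\end{definition}

Our main result is:

\begin{introtheorem}\label{main}
Let $\CM$ be a strictly weakly o-minimal non-valuational structure.
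\begin{enumerate}
\item If $\CM$ is obstructed then it has no definable Skolem functions.
\item If $\CM$ is not obstructed then it has a Skolemization, and this has definable choice.
\end{enumerate}
\end{introtheorem}

Part (1) proves the conjecture of \cite{EHK} for obstructed structures, such as $\mathbb Q^{\sqrt2}$. If $\CM$ expands a field then all intervals of $\overline\CM$ are short, so part (2) gives:

\begin{introcor}\label{fields}
Every non-valuational expansion of a real closed field has a Skolemization with definable choice.
\end{introcor}

So the conjecture fails, and \emph{every} strictly weakly o-minimal non-valuational theory of fields is a reduct of the theory of a counterexample. The field cannot simply be dropped from the corollary. For o-minimal traces the exact condition is the following.

\begin{introtheorem}\label{traces}
The o-minimal trace of a dense pair $(\CN_0,\CM_0)$ has a Skolemization if and only if $\Lambda(\CN_0)$ is commutative. This is always the case if $\CN_0$ is non-linear.
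\end{introtheorem}

For instance, the trace of a dense pair of ordered vector spaces over a non-commutative division ring has no Skolemization. The last clause of Theorem \ref{main}(2) comes from a general fact:

\begin{introprop}\label{choice}
A non-valuational structure with definable Skolem functions eliminates imaginaries and has definable choice.
\end{introprop}

Section 2 proves Theorem \ref{main}(1). Section 3 prepares a tool: a generic smooth function over the completion, with a formula for the dimension in the expansion. Section 4 builds a dense subgroup closed under a Skolem function made from it, and Section 5 proves Proposition \ref{choice}.

The predimension method is Hrushovski's \cite{Hru}, in the form used for generic functions by Zilber \cite{Zil}, Wilkie \cite{Wil} and Koiran \cite{Koi}. The o-minimality of the real field with a generic smooth function is due to Grigoriev \cite{Gri}; see also Le Gal \cite{LeG}. The earlier construction closest in spirit to Section 4 is Johnson's \cite{Joh}, where a derivation cuts out a weakly o-minimal subfield of one particular o-minimal field.

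\section{Obstructions to definable Skolem functions}

All groups come with a constant $1>0$. Intervals are open, non-empty and possibly unbounded. ``Saturated'' means $\kappa$-saturated for a large enough $\kappa$, and ``small'' means of size less than $\kappa$. We use the basic theory of o-minimality \cite{vdDbook} freely. The \emph{trace} of a set $X$ on $M$ is $X\cap M^r$.

\begin{fact}[\cite{Wenc1,Wenc2}; see {\cite[\S2]{BHP}}]\label{completion}
If $\CM$ is non-valuational then $\overline\CM$ is an o-minimal expansion of an ordered group, $M$ is a dense subgroup of it, and the $\CM$-definable sets are exactly the traces of the $\overline\CM$-definable sets. If $\CM$ expands a field then so does $\overline\CM$.
\end{fact}

We name all elements of $\overline M$ in $\overline\CM$. Applying the fact to the relation $y<G(x)$ shows that every $\CM$-definable function $G$ extends to an $\overline\CM$-definable one. A function $G$ is \emph{affine with slope $\lambda$} on an interval if $\lambda$ is a partial endomorphism and $G(x)-G(y)=\lambda(x-y)$ there.

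\begin{fact}\label{sb}
Let $\CN$ be an o-minimal expansion of an ordered group.
\begin{enumerate}
\item \cite{PS,LP} If $\CN$ is linear then its unary definable functions are piecewise affine, and $\CN$ embeds elementarily in a reduct of an ordered $\Lambda(\CN)$-vector space with constants.
\end{enumerate}
If $\CN$ is non-linear, fix a $\0$-definable real closed field on an interval $R\ni0$.
\begin{enumerate}\setcounter{enumi}{1}
\item \cite[\S3]{Pet} An interval is short if and only if it injects definably into $R$. An interval covered by finitely many points and short intervals is short.
\item \cite{Pet}, \cite[Theorem 3.8]{Ele} The domain of an $A$-definable unary function splits into finitely many $A$-definable points and intervals, such that on each long interval the function is affine with $\0$-definable slope.
\item \cite[Lemma 2.3]{PS} Every definable subset of $R^k$ is definable over parameters from $R$.
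\end{enumerate}
\end{fact}

In the non-linear case, rescaling in $R$ and translating gives a $\0$-definable family $(\beta_{u,v})_{u<v}$, where $\beta_{u,v}$ is an increasing bijection from $R$ onto a subinterval of $(u,v)$.

\begin{lemma}\label{germ}
If a partial endomorphism $\lambda$ of $\overline\CM$ maps all sufficiently small elements of $M$ into $M$, then it maps all elements of $M$ in its domain into $M$.
\end{lemma}
\begin{proof}
The set of positive $x\in M$ with $\lambda(x)\notin M$ is definable in $\CM$ and closed under halving. If it is non-empty, its infimum in $\overline M$ must be $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that $\CM$ has definable Skolem functions, possibly with parameters. Assume first that $\overline\CM$ is linear, and take $c\in\overline M\setminus M$. As in \cite[\S2.2]{EHK}, there is a definable $G:M^{>0}\to M$ with $c-t<G(t)<c$. Its extension is affine to the right of $0$, so $G(t)=c+\lambda(t)$ for small $t$. Then $c=2G(t)-G(2t)\in M$, a contradiction.

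So $\overline\CM$ is non-linear. Let $\lambda$ be a partial endomorphism with long domain, and take $\epsilon>0$ with $(-\epsilon,\epsilon)$ short. There is a definable $M$-valued $G$ with $|G(x)-\lambda(x)|<\epsilon$ for all $x\in M$ in the domain of $\lambda$. Extend $G$ to $\overline M$. On some long interval $J$ the function $G-\lambda$ takes values in $(-\epsilon,\epsilon)$ and is constant or injective. By Fact \ref{sb}(2) it is constant. Hence $\lambda(x-y)=G(x)-G(y)\in M$ for $x,y\in J\cap M$, and Lemma \ref{germ} shows that $\CM$ is not obstructed.
\end{proof}

We will need the following form of Fact \ref{sb}(3).

\begin{lemma}\label{long}
Let $\CK$ be a saturated non-linear o-minimal expansion of an ordered group. Let $O$ be the union of the short $\0$-definable intervals containing $0$. Let $A\prec\CK$ and $b\notin A+O$. Then $\dcl(Ab)\cap R\sub A$, and every $A$-definable unary function is affine with $\0$-definable slope on an $A$-definable interval around $b$.
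\end{lemma}
\begin{proof}
We first check that if $(0,t)$ is short then $t\in O$. By definable choice there is a $\0$-definable family of injections $\varphi_s:(0,s)\to R$, with $s$ ranging over an initial segment of $K^{>0}$ that contains $t$. If this segment has a supremum $c\in K$ then $(-2c,2c)$ is short. Otherwise take $x>\dcl(\0)$ and $s>\dcl(x)$. As $x\notin\dcl(s)$, we have $\varphi_s(x)\notin\dcl(\0)$. So a new element of $R$ becomes definable when $x$ is adjoined to $\0$, or when $s$ is adjoined to $x$. Either way a ray injects definably into $R$, and $O=K$.

It follows that $b$ lies in no short $A$-definable interval. The first assertion now follows from the monotonicity theorem, and the second from Fact \ref{sb}(3).
\end{proof}

\section{A generic function}

Let $\CN$ be a non-linear o-minimal expansion of an ordered group in a language $\CL$, with $R$ as above. Let $I$ be the closed unit interval of the field $R$, and fix $n\ge1$. The symbols $\dcl$ and $\dim$ refer to $\CL$, and $\dcl^*$, $\dim^*$ to the expansion under discussion.

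A \emph{site} is a pair $(\alpha,x)\in\mathbb N^n\times I^n$. The letter $S$ denotes a finite set of sites. For a smooth function $g$, let $g[S]$ consist of the coordinates of $x$ and the values $\partial^\alpha g(x)$, for $(\alpha,x)\in S$. For a finite tuple $a$ put
\[\delta_g(a,S):=\dim(a,g[S])-|S|.\]
This is a submodular function of the pair of sets $(a,S)$.

\begin{proposition}\label{generic}
There are $\CK\succ\CN$ and a smooth function $f:I^n\to R$ in $\CK$ such that $(\CK,f)$ is o-minimal, and in every model of its theory
\begin{equation}\label{dimf}
\dim^*(a)=\min_S\delta_f(a,S)\quad\text{for all finite tuples }a.
\end{equation}
\end{proposition}

\subsection{Choosing the function}
Add to $\CN$ a sort for $R[X_1,\dots,X_n]$, take all relations on the two sorts, and pass to a saturated elementary extension. Its first sort is $\CK$, and we call the elements of the second sort \emph{internal polynomials}. Ordinary polynomials are definable in $\CN$. Hence first order consequences of o-minimality, such as the existence of suprema and limits, curve selection and the inverse function theorem, transfer to sets defined using internal polynomials. Until Subsection \ref{glue} we work in the structure $\CR$ induced by $\CK$ on $R$, and all arithmetic is that of the field $R$.

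Put $\|\sum g_\alpha X^\alpha\|:=\sum|g_\alpha|2^{|\alpha|}$. For $D\ge1$ let $V_D\cong R^{D^n}$ be the space of polynomials of degree less than $D$ in each variable. For $z\in I^D$ let $H_zg\in V_D$ be the remainder of $g$ modulo the $n$ polynomials $\prod_l(X_i-z_l)$. The map $H_z$ is a linear projection onto $V_D$, and $H_zg$ is continuous in $z$. In Newton's interpolation formula for $X^j$, the coefficient of $\prod_{l\le i}(X-z_l)$ has absolute value at most $\binom ji\le2^j$. Therefore $\|H_zg\|\le3^{nD}\|g\|$.

Let $S_z$ be the set of the $D^n$ sites $(\alpha,x)$ such that each $x_i$ occurs in $z$ more than $\alpha_i$ times. By Hermite interpolation, evaluation at $S_z$ is an isomorphism $V_D\to R^{S_z}$, and $H_zg$ agrees with $g$ at $S_z$. Call $S$ \emph{$D$-small} if it lies in $S_z$ for some $z\in I^D$. Any set of at most $m$ sites with $|\alpha|\le r$ is $D$-small once $D\ge nm(r+1)$. If $S$ is $D$-small and $q\in V_D$, then $q$ lies in an affine space of dimension $D^n-|S|$ defined over $q[S]$. So
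\begin{equation}\label{count}
\dim(a,q,q[S])\le\delta_q(a,S)+D^n.
\end{equation}

Choose inductively generic points $f_D\in V_D$ with $\|f_{D+1}-f_D\|$ smaller than all positive elements of $\dcl(f_1,\dots,f_D)$. Let $U_D$ be the set of internal $g$ with $\|g-f_D\|$ smaller than all positive elements of $\dcl(f_D)$. It is convex, closed under $H_z$ for $z\in I^D$, and contains $f_{D'}$ for $D'\ge D$. By saturation we can fix $f\in\bigcap_DU_D$.

A \emph{scale} over $f_D$ is a tuple $\eta=(\eta_1,\dots,\eta_j)$, $j\ge0$, with $\eta_i>\dcl(f_D,\eta_1,\dots,\eta_{i-1})$ for all $i$.

\begin{lemma}\label{schanuel}
If $g\in U_D$, $S$ is $D$-small and $\eta$ is a scale of length $j$ over $f_D$, then $\delta_g(\eta,S)\ge j$.
\end{lemma}
\begin{proof}
We claim that any $\0$-definable $X\ni(f_D,\eta)$ contains $\Delta\times\{\eta\}$ for some $f_D$-definable closed box $\Delta$ with $f_D$ in its interior. For $j=0$ this holds because $f_D$ is generic. For $j>0$, the point $(f_D,\eta)$ lies in a $\0$-definable subset of $X$ of the form $\{(v,s):v\in X',\,s>G(v)\}$, with $G$ continuous. Take $\Delta$ for $X'$ by induction. On $\Delta\times\{\eta_{<j}\}$ the function $G$ is bounded by an element of $\dcl(f_D,\eta_{<j})$, hence by $\eta_j$. This proves the claim.

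Let $S\sub S_z$ and $q:=H_zg\in U_D$. By the claim $(q,\eta)$ has the same type as $(f_D,\eta)$, so its dimension is $D^n+j$. Now apply \eqref{count}.
\end{proof}

In particular $\delta_f\ge0$. Put $d(a):=\min_S\delta_f(a,S)$. By submodularity $d$ is the dimension function of a pregeometry. We write $\la a\ra$ for the closure of $a$, and call $b\in R^e$ \emph{free} if $d(b)=e$. If the points of the sites in $S'$ are among the coordinates of $a$, then $\delta_f(a,S\cup S')\le\delta_f(a,S)$. It follows that $\la a\ra$ is closed under $\dcl$ and under the restrictions of all $\partial^\alpha f$ to $I^n$.

\subsection{Counting solutions}
A \emph{system} $\Sigma$ consists of multi-indices $\alpha_1,\dots,\alpha_m$ and a $\0$-definable $C^1$-cell
\[W\sub R^e\times(I^n)^m\times R^m,\qquad\dim W=e+m,\]
such that for each $w=(y,x,u)\in W$ the sites $(\alpha_i,x_i)$ are distinct. Let $S_w$ be the set of these sites. Let $S_w^+$ be $S_w$ together with the sites obtained by differentiating once more. Define $\Psi_g:W\to R^{e+m}$ by
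\[\Psi_g(w):=\big(y,(u_i-\partial^{\alpha_i}g(x_i))_{i\le m}\big).\]
We call $w$ a \emph{$g$-solution over $b$} if $\Psi_g(w)=(b,0)$. It is \emph{regular} if the Jacobian determinant $\Jac_g(w)$ of $\Psi_g$, in the standard chart of the cell, is non-zero. Note that $\Jac_g(w)$ is a $\0$-definable function of $w$ and the values of $g$ at $S_w^+$.

\begin{lemma}\label{regular}
\begin{enumerate}
\item If $w$ is a regular $g$-solution over $b$, then $\delta_g(b,S\cup S_w^+)\le\delta_g(b,S)$ for all $S$. In particular regular $f$-solutions over $b$ lie in $\la b\ra$.
\item Let $b$ be free, $c$ a tuple from $\la b\ra$, and $S_0$ a finite set of sites with points in $\la b\ra$. Then some system has an $f$-solution $w$ over $b$ with $c\sub\dcl(w)$ and $S_0\sub S_w$. Its cell can be taken inside any given $\0$-definable set containing $w$.
\item If $b$ is free then every $f$-solution over $b$ is regular.
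\end{enumerate}
\end{lemma}
\begin{proof}
(1) The point $w$ lies on a $C^1$-cell in $W$ of dimension $\dim(w/b,g[S])$ on which $y$ is constant, as are $x_i,u_i$ whenever $(\alpha_i,x_i)\in S$. The differential of $\Psi_g$ maps its tangent space at $w$ injectively into a space of dimension $|S_w\setminus S|$. So adding $S_w$ to $S$ does not increase $\delta_g$. Nor does adding further sites at the same points.

(2) We may assume that $c$ includes the points of $S_0$. Take $S$ with $\delta_f(bc,S)=d(bc)=e$; we may assume $S_0\sub S$. Since also $\delta_f(b,S)\ge e$, the tuple $w:=(b,f[S])$ has dimension $e+|S|$ and $c\sub\dcl(w)$. Now use $C^1$-cell decomposition.

(3) Let $w$ be a solution and $D$ large. Choose $q$ generic over $b,f[S_w^+]$ among the elements of $V_D$ that agree with $f$ at $S_w^+$. Then
\[\dim(b,q,w)=\delta_f(b,S_w^+)+D^n\ge e+D^n.\]
Let $w'$ realize $\tp(w/bq)$, independently of $w$ over $bq$. Both $\delta_q(b,S_w)$ and $\delta_q(b,S_{w'})$ are at most $\dim W-m=e$, while $\delta_q(b,S_w\cap S_{w'})=\delta_f(b,S_w\cap S_{w'})\ge e$. So $\delta_q(b,S_w\cup S_{w'})\le e$, and \eqref{count} gives $\dim(b,q,w,w')\le e+D^n$. Therefore $\dim(w/bq)=\dim(w'/bqw)=0$, and $(b,q)$ is generic in $R^e\times V_D$.

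The equations $u_i=\partial^{\alpha_i}p(x_i)$ define a $C^1$-submanifold of $W\times V_D$ of dimension $e+D^n$, since they are submersive in $p\in V_D$. By Sard's theorem $(b,q)$ is a regular value of its projection to $(y,p)$. The kernel of the differential of this projection at $(w,q)$ is the kernel of $d\Psi_q(w)$. Hence $\Jac_f(w)=\Jac_q(w)\neq0$.
\end{proof}

The next lemma is the main step. We deform $f$ to a polynomial of bounded degree, freezing the jet at a solution whenever it is about to degenerate. Lemma \ref{schanuel} bounds the number of times this can happen.

\begin{lemma}\label{finite}
For every system $\Sigma$ and $b\in R^e$, the number $n_\Sigma(b)$ of regular $f$-solutions over $b$ is finite.
\end{lemma}
\begin{proof}
Fix a $\0$-definable continuous $\nu:W\to R^{\ge0}$ with closed bounded sublevel sets. For a regular $g$-solution put $\rho_g(w):=\nu(w)+1/|\Jac_g(w)|$. Take $D$ such that any union of $e+1$ sets of the form $S_w^+$ is $D$-small. Regular solutions are isolated, so by o-minimality there is $B\in\mathbb N$ such that each $q\in V_D$ has at most $B$ regular solutions over $b$.

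Suppose that $f$ has more than $B$. Choose a scale $\eta_1,\dots,\eta_{e+1}$ over $f_D$ such that more than $B$ of them satisfy $\rho_f\le\eta_1$. For $j=0,\dots,e+1$ we construct $g_j\in U_D$ and a union $S_j$ of $j$ sets of the form $S_w^+$, such that:
\begin{enumerate}
\item[(i)] $\delta_{g_j}(b,S_j)\le e$ and $\eta_1,\dots,\eta_j\in\dcl(b,g_j[S_j])$;
\item[(ii)] if $j\le e$, then more than $B$ regular $g_j$-solutions over $b$ satisfy $\rho_{g_j}\le\eta_{j+1}$.
\end{enumerate}
For $j=e+1$, (i) gives $\delta_{g_j}(\eta,S_j)\le e$, contradicting Lemma \ref{schanuel}.

Start with $g_0=f$ and $S_0=\0$. Given $j\le e$, take $z\in I^D$ with $S_j\sub S_z$, and put $g^s:=(1-s)g_j+sH_zg_j$ for $s\in I$. Each $g^s$ lies in $U_D$ and agrees with $g_j$ at $S_j$. Let $Z$ be the set of $(s,w)$ such that $w$ is a regular $g^s$-solution over $b$ with $\rho_{g^s}(w)\le\eta_{j+1}$. This set is closed and bounded. By the inverse function theorem, near each of its points the solutions form the graph of a continuous function of $s$. Hence $\{s\in I:|Z_s|>B\}$ is closed. It contains $0$, and it does not contain $1$ because $g^1\in V_D$. Let $s<1$ be its maximum.

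If all $w\in Z_s$ had $\rho_{g^s}(w)<\eta_{j+1}$, then $B+1$ of them would persist beyond $s$. So $\rho_{g^s}(w)=\eta_{j+1}$ for some $w\in Z_s$. Put $g_{j+1}:=g^s$ and $S_{j+1}:=S_j\cup S_w^+$. Then (i) follows from Lemma \ref{regular}(1), and (ii) from $|Z_s|>B$.
\end{proof}

By saturation each $n_\Sigma$ is bounded, so its level sets are definable in $\CR^*:=(\CR,f|I^n)$. By Lemmas \ref{regular} and \ref{finite}, if $b$ is free then $\la b\ra$ is small and contained in $\dcl^*(b)$.

\begin{lemma}\label{const}
If $b$ is free then $n_\Sigma$ is constant near $b$.
\end{lemma}
\begin{proof}
There are finitely many solutions over $b$, all regular. They have disjoint neighbourhoods, each of which contains exactly one solution over every $y$ near $b$, and this solution is regular. If the lemma fails, curve selection gives solutions $w(t)=(y(t),x(t),u(t))$ outside these neighbourhoods with $y(t)\to b$. Let $x^0:=\lim x(t)\in(I^n)^m$.

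Let $z(x)\in I^D$ list each coordinate of $x$ exactly $1+\max_i|\alpha_i|$ times. Put $q(t):=H_{z(x(t))}f$, so that $q(t)\to q^0:=H_{z(x^0)}f$. The $\0$-definable set
\[Y:=\{(y,x,q):q\in V_D,\ (y,x,(\partial^{\alpha_i}q(x_i))_i)\in W\}\]
has dimension $e+D^n$ and contains $(y(t),x(t),q(t))$. The limit point satisfies
\[\dim(b,x^0,q^0)\ge\delta_f(b,S_{z(x^0)})+D^n\ge e+D^n.\]
So it is not in the frontier of $Y$, which has smaller dimension, and it must lie in $Y$. Thus $\lim w(t)$ lies in $W$. It is a solution over $b$ outside the chosen neighbourhoods, which is absurd.
\end{proof}

\subsection{O-minimality}\label{glue}

\begin{lemma}\label{omin}
$\CR^*$ is o-minimal, and its dimension function is $d$.
\end{lemma}
\begin{proof}
For free $b,b'\in R^e$, write $b\sim b'$ if $n_\Sigma(b)=n_\Sigma(b')$ for all $\Sigma$. Suppose $b\sim b'$. We claim that $b\mapsto b'$ extends to an $\CL$-elementary map $\sigma:\la b\ra\to R$ commuting with all $\partial^\alpha f$. By Lemma \ref{regular}(2), any finite part of this requirement can be met using a solution over $b'$ of a suitable system that has a solution over $b$. So $\sigma$ exists by saturation. For each system, $\sigma$ maps the solutions over $b$ injectively, hence bijectively, to the solutions over $b'$. It also preserves their lexicographic order. So $\sigma$ is unique and its image is $\la b'\ra$.

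Let $c\notin\la b\ra$ and $c'\notin\la b'\ra$ realize cuts that correspond under $\sigma$. We show that $bc\sim b'c'$. The set of points at which $n_\Sigma(b,\cdot)$ is not locally constant is definable. By Lemma \ref{const} it lies in the small set $\la b\ra$, so it is finite. On each complementary interval $n_\Sigma(b,\cdot)$ is constant, by the existence of suprema. The same holds for $b'$. So there is an interval $J\ni c$, with endpoints in $\la b\ra\cup\{\pm\infty\}$, such that $n_\Sigma(b,\cdot)$ is constant on $J$ and $n_\Sigma(b',\cdot)$ is constant on the corresponding interval. Take $c_0\in J\cap\la b\ra$. By Lemma \ref{regular}(1) the regular solutions over $bc_0$ lie in $\la b\ra$, and likewise for $b'$. Hence
\[n_\Sigma(b,c)=n_\Sigma(b,c_0)=n_\Sigma(b',\sigma c_0)=n_\Sigma(b',c').\]

Thus the maps $\sigma$ form a back-and-forth system, and are elementary. Taking $b'=b$, the type over $b$ of any $c\notin\la b\ra$ is determined by its cut over $\la b\ra$. So $\dcl^*(b)=\la b\ra$, and by compactness every $b$-definable subset of $R$ is a finite union of points and intervals. Every tuple is definable over a free subtuple, so we are done.
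\end{proof}

It remains to pass from $R$ to $K$. This is a routine use of stable embeddedness.

\begin{lemma}\label{gluing}
Let $\CK\equiv\CN$. Let $\CR^*$ be any o-minimal expansion of the structure induced on $R$, and assume that the resulting expansion $\CK^*$ of $\CK$ is saturated. Then $\CK^*$ is o-minimal. A small $\dcl$-closed set $A$ is $\dcl^*$-closed if and only if $A\cap R$ is definably closed in $\CR^*$. For every small $A$ we have $\dcl^*(A)\sub\dcl(A\cup R)$.
\end{lemma}
\begin{proof}
Call $A$ \emph{closed} if $A=\dcl(A)$ and $A\cap R$ is definably closed in $\CR^*$. If $A=\dcl(A)$ then $A\prec\CK$, so Fact \ref{sb}(4) gives:
\begin{equation}\label{se}
\text{every $A$-definable subset of $R^k$ is definable over $A\cap R$.}
\end{equation}
Hence, if $B\supseteq A\cap R$ is definably closed in $\CR^*$, then $\dcl(AB)$ is closed and meets $R$ in $B$.

Consider the $\CL$-elementary bijections $\sigma:A\to A'$ between small closed sets that are $\CR^*$-elementary on $A\cap R$. Let $b\notin A$ and $b'\notin A'$ realize corresponding cuts. We extend $\sigma$ to a map of the same kind sending $b$ to $b'$. If $\dcl(Ab)\cap R\sub A$, take the $\CL$-elementary extension to $\dcl(Ab)$. Otherwise, by exchange, we may assume $b,b'\in R$. As $\CR^*$ is o-minimal, $\sigma|(A\cap R)$ and $b\mapsto b'$ extend to an $\CR^*$-elementary map on the definable closure $B$ of $(A\cap R)b$ in $\CR^*$. Its union with $\sigma$ is $\CL$-elementary by \eqref{se}, and extends to $\dcl(AB)$.

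So these maps are elementary in $\CK^*$, and types over closed sets are determined by cuts. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
O-minimality follows from Lemmas \ref{omin} and \ref{gluing}. Given $a$, let $c$ be a $\dcl$-basis of $\dcl(a)\cap R$ and $k:=\dim(a/c)$. By \eqref{se}, $\dim(a/R)=k$. Hence $\delta_f(a,S)=\delta_f(c,S)+k$ for all $S$, and $\dim^*(a)=d(c)+k$ by Lemma \ref{gluing}. This proves \eqref{dimf} in $(\CK,f)$. The minimum is attained at some $S$ with $f[S]\sub\dcl^*(a)$, so \eqref{dimf} depends only on the type of $a$, and holds in all models.
\end{proof}

\section{Adding Skolem functions}

\subsection{Elimination pairs}
Let $\CN$ be an o-minimal expansion of an ordered group, and $P\ni1$ a dense subgroup. Let $\CP$ be the structure on $P$ with a predicate for the trace of each $\0$-definable set. We call $(\CN,P)$ an \emph{elimination pair} if $\CP$ eliminates quantifiers. In that case $\CP$ is weakly o-minimal, and it is non-valuational because its definable cuts are realized in $N$ and $P$ is dense. By Fact \ref{completion}, $(\overline\CM,M)$ is an elimination pair.

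Fix an elimination pair $(\CN,P)$ in a language $\CL$. A $\0$-definable set $X$ is \emph{good} if, for every splitting of its coordinates as $(a,v)$ and every $a$ from $P$, the $P$-points of the fibre $X_a$ are dense in $X_a$.

\begin{lemma}\label{good}
Every $\0$-definable set $X$ has a good subset $X^\circ$ with the same $P$-points.
\end{lemma}
\begin{proof}
Fix a splitting. There is a $\0$-definable $Y$ such that, for $a,v^-,v^+$ from $P$, we have $(a,v^-,v^+)\in Y$ exactly when the open box with corners $v^-,v^+$ contains no $P$-point of $X_a$. Let $X'$ be the set of $(a,v)\in X$ such that
\[\{(v^-,v^+)\in Y_a:\ v^-_i<v_i<v^+_i\text{ for all }i\}\]
has empty interior. A definable set that is dense in a non-empty open set has interior. So, for $a$ from $P$, the fibre $X'_a$ is the closure in $X_a$ of its $P$-points. Let $X^\circ$ be the intersection of the sets $X'$ over all splittings.
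\end{proof}

We identify $\0$-definable sets with their formulas. A subset $A$ of a model of $\Th(\CN)$ is \emph{admissible} if every $\0$-definable set containing a tuple from $A$ has a $P$-point in $\CN$. Note that a tuple from $A$ lying in $X$ lies in $X^\circ$.

\begin{lemma}\label{adm}
Let $X$ be good, $A$ admissible, $a$ a tuple from $A$, and $v\in X_a$. If $\dim X_a\le\dim(v/A)$ then $Av$ is admissible.
\end{lemma}
\begin{proof}
We may assume that $A$ is finite, and so that it lies in the predicate of a saturated elementary extension of $(\CN,P)$. An $A$-definable set containing $v$ meets $X_a$ in a set of full dimension. It therefore contains a non-empty relatively open subset of $X_a$, and hence a $P$-point.
\end{proof}

\subsection{Adding one function}

\begin{proposition}\label{step}
Let $(\CN,P)$ be an elimination pair with $\CN$ non-linear. Let $J$ be a short $\0$-definable interval, and $g<h$ two $\0$-definable functions on $J^n$. Then there is an elimination pair $(\CK^*,Q)$ such that:
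\begin{enumerate}
\item $\CK^*$ expands some $\CK\equiv\CN$ by a function $I^n\to R$;
\item the reduct of $\CQ$ to the language of $\CP$ is elementarily equivalent to $\CP$;
\item there is a function $F$ on $J^n$, $\0$-definable in $\CK^*$, with $g<F<h$ and $F((J\cap Q)^n)\sub Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take the theory given by Proposition \ref{generic}. By a chain of length $\omega$ it has a model $\CK^*=(\CK,f)$ with a dense $\dcl^*$-independent subset $E$. Fix an $\CL$-definable injection $\tau:J^n\to I^n$, without parameters, and put
\[F(x):=\beta_{g(x),h(x)}(f(\tau x)).\]
Then $(x,F(x))$ and $(\tau x,f(\tau x))$ are interdefinable in $\CL$. For $A\sub K$ let
\[S(A):=\{(0,\tau x):x\in(J\cap A)^n,\ F(x)\in A\}.\]
We have $S(A\cap B)=S(A)\cap S(B)$ and $f[S(A)]\sub\dcl(A)$. For finite $A$ put $\delta(A):=\dim(A)-|S(A)|$. By \eqref{dimf}, $\delta(A)\ge\dim^*(A)$.

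Call $A$ \emph{strong} if $\dim(f[S]/A)\ge|S|$ for all finite $S$ disjoint from $S(A)$. The set $E$ is strong by \eqref{dimf}. It is admissible because it is $\dcl$-independent and $P$ is dense. Both properties pass to unions of chains. Let $Q\supseteq E$ be a maximal admissible strong subset of $K$.\medskip

\noindent\textbf{Claim 1.} Let $X$ be good, $a$ a tuple from $Q$, and $v\in X_a$. If $\dim X_a\le|S(av)\setminus S(Q)|$ then $v\sub Q$.\medskip

Let $S:=S(av)\setminus S(Q)$. Then
\[\dim X_a\ge\dim(v/Q)\ge\dim(f[S]/Q)\ge|S|\ge\dim X_a,\]
so all these numbers are equal. By Lemma \ref{adm}, $Qv$ is admissible. If $S'$ is disjoint from $S(Qv)$ then
\[\dim(f[S']/Qv)\ge\dim(f[S'\cup S]/Q)-\dim(v/Q)\ge|S'|.\]
So $Qv$ is strong, and the claim follows from maximality.\medskip

Dimension is definable in families. Hence density, admissibility, strongness and Claim 1 are expressed by first order schemes in $(\CK^*,Q)$. We may therefore assume from now on that $(\CK^*,Q)$ is saturated and has these four properties.

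Applying Claim 1 to $X=K^{n+1}$ and $v=F(a)$ gives (3). For (2), let $X\sub K^{r+1}$ be $\0$-definable in $\CL$, and let $\pi$ omit the last coordinate. Then
\[\pi(X\cap Q^{r+1})=\pi(X^\circ)\cap Q^r.\]
Indeed, $\sub$ holds by admissibility. For $\supseteq$, let $a\in\pi(X^\circ)\cap Q^r$; use density if $X^\circ_a$ is infinite, and Claim 1 if it is finite. The same identity holds for $P$, as $X^\circ$ is good. By induction, each formula is equivalent in $\CP$ and in $\CQ$ to the trace of one and the same $\CL$-formula. This proves (2). In particular $Q$ is a subgroup containing $1$.

It remains to show that $\CQ$ eliminates quantifiers. By the usual back-and-forth criterion, it suffices to prove:\medskip

\noindent\textbf{Claim 2.} If tuples $a,a'$ from $Q$ have the same type in $\CK^*$, and $c\in Q$, then there is $c'\in Q$ such that $ac$ and $a'c'$ have the same type in $\CK^*$.\medskip

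If $c\notin\dcl^*(a)$, this follows from o-minimality, density and saturation. So let $c\in\dcl^*(a)$, and take $S$ with $\delta_f(ac,S)=\dim^*(a)$. Since $Q$ is strong, removing from $S$ the sites outside $S(Q)$ does not increase $\delta_f(ac,S)$. So we may assume $S\sub S(Q)$. Let $A\sub Q$ consist of $ac$ and the coordinates of all $(x,F(x))$ with $(0,\tau x)\in S$. Then $\delta(A)\le\delta_f(ac,S)=\dim^*(a)$.

Choose $c',A'$ in $K$ such that $a'c'A'$ and $acA$ have the same type in $\CK^*$. Then $A'$ is admissible. Let $C$ enumerate $A'\cap Q$, and $v$ enumerate $A'\setminus Q$. As $C$ contains $a'$,
\[\delta(C)\ge\dim^*(C)\ge\dim^*(a')\ge\delta(A').\]
Therefore
\[\dim(v/C)\le|S(A')|-|S(C)|=|S(A')\setminus S(Q)|.\]
Take $X\ni(C,v)$, $\0$-definable in $\CL$, with $\dim X_C=\dim(v/C)$. By admissibility $(C,v)\in X^\circ$, so Claim 1 gives $v\sub Q$. Thus $A'\sub Q$, and in particular $c'\in Q$.
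\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
Let $\CM$ be unobstructed and let $\CL$ be the language of $\overline\CM$. To an elimination pair $(\CN,P)$ attach the theory consisting of $\Th(\CN)$, the density of $P$, and $\Th(\CP)$ relativized to $P$. All its models are elimination pairs. By compactness, the union of a chain of such theories is again such a theory.

Start from $(\overline\CM,M)$. Apply Proposition \ref{step} transfinitely, to all short intervals $J$ that are $\0$-definable in $\CL$, all $n$, and all $g<h$. Repeat this $\omega$ times, so as to treat the functions $g,h$ of the enlarged languages too. Let $(\CK^*,Q)$ be a saturated model of the resulting theory. Then $\CQ$ is non-valuational and expands an elementary extension of $\CM$. Also $\CK^*$ is obtained from $\CK\succ\overline\CM$ by adding structure on $R$, so Lemma \ref{gluing} applies to it. Let $O$ be as in Lemma \ref{long}, for $\CK$.\medskip

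\noindent\textbf{Claim.} For every finite tuple $a$ from $Q$, the set $A\cap Q$ is dense in $A:=\dcl^*(a)$.\medskip

We use induction on the number of coordinates of $a$ outside $O$. If there are none, we may assume that $a\in J^n$, with $n\ge1$ and $J$ as above. Given $u<v$ in $A$, there are $\0$-definable $g<h$ on $J^n$ with $g(a)=u$ and $h(a)=v$. The corresponding $F(a)$ lies in $A\cap Q\cap(u,v)$.

Now let $a=a_0b$ with $b\notin O$, so that the claim holds for $A_0:=\dcl^*(a_0)$. If $b\in A_0+O$, then $b-b_0\in O$ for some $b_0\in A_0\cap Q$. The tuple $(a_0,b-b_0)$ has the same definable closure as $a$, and we are done by induction.

Suppose $b\notin A_0+O$. By Lemma \ref{long}, $\dcl(A_0b)\cap R\sub A_0$. So $A=\dcl(A_0b)$, by Lemma \ref{gluing}. Let $u<v$ be in $A$. Choose $\epsilon\in A\cap R\sub A_0$ with $0<\epsilon<v-u$. By Lemma \ref{long} again,
\[u=u_0+\lambda(b-b_0),\]
where $u_0\in A_0$, $b_0\in A_0\cap Q$, and $\lambda$ is a partial endomorphism that is $\0$-definable in $\CL$. The domain of $\lambda$ is long, since it contains $b-b_0\notin O$. As $\CM$ is unobstructed, $\lambda$ maps $M$ into $M$, and hence $Q$ into $Q$. Take $p\in A_0\cap Q$ with $u_0<p<u_0+\epsilon$. Then $p+\lambda(b-b_0)\in A\cap Q\cap(u,v)$, proving the claim.\medskip

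A non-empty subset of $Q$ definable in $\CQ$ over $a$ is the trace of a finite union of points of $A$ and intervals with endpoints in $A\cup\{\pm\infty\}$. By the claim it contains an element of $A\cap Q$, and such an element is definable over $a$ in $\CQ$. By compactness $\CQ$ has definable Skolem functions. Definable choice follows from Proposition \ref{choice}, proved in Section 5.\qed

\subsection{O-minimal traces}

\begin{proof}[Proof of Theorem \ref{traces}]
First, in a non-linear o-minimal expansion of a group the germs of partial endomorphisms commute. Indeed, translation by a generic point of $R$ gives a chart around $0$ in which addition is $C^1$. Partial endomorphisms are then $C^1$ at $0$, and $\lambda\mapsto\lambda'(0)$ embeds the division ring of their germs in the field $R$.

Let $\CM$ be the trace of $(\CN_0,\CM_0)$, and suppose it has a Skolemization $\CM'$. Then $\CM'$ is not o-minimal, so $\overline{\CM'}$ is non-linear by Theorem \ref{main}(1). The elements of $\Lambda(\CN_0)$ are given by functions definable in $\CM$, hence in $\CM'$. Near $0$ these extend by continuity to partial endomorphisms of $\overline{\CM'}$. So they commute.

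For the converse, note that $\overline\CM$ has the same definable sets as $\CN_0$, by \cite[Theorem 2]{vdDdense} and \cite[Corollary 3.4]{EHK}. Suppose that $\CN_0$ is non-linear. By Fact \ref{sb}(3), a partial endomorphism with long domain agrees near $0$ with one that is $\0$-definable in $\CN_0$. The latter maps $M_0$ into $M_0$. By Lemma \ref{germ}, $\CM$ is unobstructed, and Theorem \ref{main}(2) applies.

Suppose that $\CN_0$ is linear and $\Lambda(\CN_0)$ is a field. Every ordered vector space over $\Lambda(\CN_0)$ embeds elementarily in a sufficiently saturated real closed field containing $\Lambda(\CN_0)$, viewed as a vector space. By Fact \ref{sb}(1), $\Th(\CN_0)$ is thus a reduct of an o-minimal theory $T_1$ of fields. The theory of dense pairs of models of $\Th(\CN_0)$ is complete \cite{vdDdense}. So $(\CN_0,\CM_0)$ embeds elementarily in the reduct of a saturated dense pair of models of $T_1$. The trace of this pair expands both a field and an elementary extension of $\CM$. Now apply Corollary \ref{fields}.
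\end{proof}

By Theorem \ref{main}, a strictly weakly o-minimal $\CM$ has a Skolemization exactly when some elementary extension has an unobstructed non-valuational expansion. Theorem \ref{traces} decides this for traces, but we do not decide it for all obstructed structures. In particular we leave open:

\begin{question}
Does $\mathbb Q^{\sqrt2}$ have a Skolemization?
\end{question}

\section{Elimination of imaginaries and atomic models}

Eleftheriou--Hasson--Keren \cite[\S4]{EHK} showed that the imaginaries of a non-valuational structure can be coded in its completion. With Skolem functions they can be coded in the structure itself.

\begin{proof}[Proof of Proposition \ref{choice}]
We may assume that $\CM$ is not o-minimal. Passing to the elementary substructure $\dcl(\0)$, we may also assume that all its elements are $\0$-definable. By Theorem \ref{main}(1), $\overline\CM$ is non-linear. Let $(\CK,Q)\succ(\overline\CM,M)$ be saturated, so that $\CQ$ is a definitional expansion of a saturated model of $\Th(\CM)$.

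Let $\xi$ be an imaginary of $\CQ$. Write $\xi=\pi(a)$, with $\pi$ a $\0$-definable map on $Q^r$ and $r$ minimal, and put $X:=\pi^{-1}(\xi)$. By minimality, every tuple in $X$ is $\dcl$-independent in $\CK$. If $X$ is finite, its lexicographically first element is interdefinable with $\xi$. So suppose, towards a contradiction, that the set $X_1$ of, say, first coordinates of elements of $X$ is infinite.

There is a $\0$-definable family $(Z_x)$ in $\CK$ such that $Z_x\cap Q=X_1$ for all $x\in X$. The interior of the closure of $Z_x$ is the same for all $x\in X$. By definable choice in $\CK$ there are $\0$-definable functions $u<v$, constant on $X$, such that $X_1$ is dense in $(u(x),v(x))$ for $x\in X$. Put $\theta(x):=\beta_{u(x),v(x)}^{-1}(x_1)$ where this is defined, and $\theta(x):=0$ elsewhere. Then $\theta(X)$ is dense in $R$.

Let $\Theta(x,\epsilon)\in Q$ be a Skolem function with $|\Theta(x,\epsilon)-\theta(x)|<\epsilon$. The set $\Theta(X,\epsilon)$ meets every subinterval of $R$ of length greater than $2\epsilon$. The number of its convex components is bounded independently of $\epsilon$. Fix $c\in R\cap M$ with $c>0$, and let $\epsilon=c/k$ for a large integer $k$. Then one component contains two points of $(0,c)$ at distance at least $\epsilon$. So $\Theta(X,\epsilon)$ contains infinitely many rational multiples of $c$.

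The function $\Theta(\cdot,\epsilon)$ extends to a $\0$-definable function in $\CK$, and only finitely many fibres of the extension have interior. Hence some element of $X$ lies in a $\0$-definable subset of $K^r$ with empty interior. This contradicts its independence.

So $\Th(\CM)$ eliminates imaginaries, and does so uniformly because it has two distinct constants. Applying a Skolem function to the code of a non-empty definable set gives definable choice.
\end{proof}

Finally, in a structure with definable Skolem functions $\dcl(A)$ is an atomic model over $A$. So any Skolemization of a strictly weakly o-minimal structure has atomic models over all sets. Corollary \ref{fields} therefore answers \cite[Question 4.3]{EHK} in the negative.

\end{document}
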